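\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Th}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{Remark}[subsection]{Remark}

\renewcommand\labelenumi{\rm (\roman{enumi})}
\renewcommand\theenumi{\rm (\roman{enumi})}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Fb}{\overline{\mathbf{F}}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Zp}{\mathbb{Z}/p\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
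\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Birational automorphisms of Severi--Brauer varieties of prime degree]{Finite groups of birational automorphisms of Severi--Brauer varieties of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a non-trivial Severi--Brauer variety of odd prime degree $p$ over a field of characteristic zero. We prove that every finite subgroup of $\mathrm{Bir}(V)$ has odd order, and that it is conjugate to a subgroup of $\mathrm{Aut}(V)$ as soon as its order exceeds a constant depending only on $p$. For each $p$ this classifies, up to finitely many exceptions, the finite groups acting birationally on such varieties. Exceptions exist for every $p$: if $V$ corresponds to a cyclic algebra and the field contains a primitive $p$-th root of unity, then $\mathrm{Bir}(V)$ contains $(\mathbb{Z}/p\mathbb{Z})^3$.
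\end{abstract}

\maketitle

\section{Introduction}

Finite subgroups of the Cremona group $\Bir(\PP^n)$ are classified for $n=2$ over the complex numbers (see~\cite{DI}). For large $n$ one has qualitative results, such as the Jordan property (see~\cite{PS} and~\cite{Birkar}), but nothing close to a list. In this paper we show that certain forms of projective spaces of arbitrarily large dimension admit a list which is complete up to finitely many groups.

\begin{definition}
A \textit{Severi--Brauer variety of degree $n$} over a field $\F$ is a variety which becomes isomorphic to $\PP^{n-1}$ over an algebraic closure of $\F$. It is \textit{trivial} if such an isomorphism exists already over $\F$.
\end{definition}

Let $p$ be an odd prime. A semidirect product $\ZZ/m\ZZ\rtimes\Zp$ is called \textit{balanced} if a generator of $\Zp$ acts as multiplication by an integer which has order $p$ modulo every prime divisor of $m$. We will say that a finite group is \textit{standard} if it can be embedded into
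$$
\Zp\times(\ZZ/m\ZZ\rtimes\Zp)
$$
for some balanced semidirect product. Biregular actions in prime degree were described by A.~Savelyeva and A.~Sonina.

\begin{Th}[{\cite[Theorem 1.4]{Savelyeva} and~\cite{Sonina1}}]\label{th:aut}
A finite group can be embedded into $\Aut(V)$ for some non-trivial Severi--Brauer variety $V$ of degree $p$ over a field of characteristic zero if and only if it is standard.
\end{Th}

Birational actions have been classified only for $p=3$. The main result here is due to C.~Shramov.

\begin{Th}[{\cite{Shramov3}, see also~\cite{Shramov2} and~\cite{Shramov1}}]\label{th:surfaces}
Let $V$ be a non-trivial Severi--Brauer surface over a field of characteristic zero. A finite subgroup of $\Bir(V)$ which is not conjugate to a subgroup of $\Aut(V)$ can be embedded into $(\ZZ/3\ZZ)^3$.
\end{Th}

A.~Vikulova~\cite{Vikulova} showed that $(\ZZ/3\ZZ)^2$ acts birationally on every such surface, and that $(\ZZ/3\ZZ)^3$ does so exactly when the field contains a non-trivial cube root of unity; this settles the case of surfaces over $\QQ$. For further results on surfaces see~\cite{Sonina2}. These works rest on the classification of del Pezzo surfaces, which has no counterpart in higher dimensions. Our main result is a version of Theorem~\ref{th:surfaces} for all odd prime degrees.

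\begin{Th}\label{th:main}
For every odd prime $p$ there is an integer $C(p)$ with the following property. Let $V$ be a non-trivial Severi--Brauer variety of degree $p$ over a field $\F$ of characteristic zero, and let $G\subset\Bir(V)$ be a finite subgroup. Then
\begin{enumerate}
\item\label{main:large} if $|G|>C(p)$, then $G$ is conjugate in $\Bir(V)$ to a subgroup of $\Aut(V)$;
\item\label{main:primes} every prime divisor of $|G|$ is either equal to $p$ or congruent to $1$ modulo $p$; in particular, $G$ has odd order;
\item\label{main:split} if $G$ contains an element of order $N\notin\{1,p\}$, then $V$ becomes trivial after adjoining a primitive $N$-th root of unity to $\F$.
\end{enumerate}
\end{Th}

Thus $V$ has no birational involutions, and all finite subgroups of $\Bir(V)$ are solvable by the Feit--Thompson theorem. By Theorem~\ref{th:aut}, every prime allowed by~\ref{main:primes} occurs for a suitable $V$. Together, Theorems~\ref{th:aut} and~\ref{th:main} give the promised list.

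\begin{Cor}\label{cor:list}
A finite group of order greater than $C(p)$ can be embedded into $\Bir(V)$ for some non-trivial Severi--Brauer variety $V$ of degree $p$ over a field of characteristic zero if and only if it is standard.
\end{Cor}

Much of the argument uses only that $V$ is rationally connected and that the degrees of its closed points are divisible by $p$. We therefore obtain the following statement along the way.

\begin{Th}\label{th:general}
Let $Y$ be a smooth projective geometrically rationally connected variety of dimension $p-1$ over a field $\F$ of characteristic zero. Assume that the degree of every closed point of $Y$ is divisible by $p$. Let $G\subset\Bir(Y)$ be a finite subgroup. Then
\begin{enumerate}
\item\label{gen:large} if $|G|>C(p)$, then $G$ is standard, and $Y$ is birational to a torsor under a torus;
\item\label{gen:primes} every prime divisor of $|G|$ is either equal to $p$ or congruent to $1$ modulo $p$.
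\end{enumerate}
\end{Th}

The assumption on $|G|$ in Theorem~\ref{th:main}\ref{main:large} cannot be dropped for any $p$, because the exceptional actions found in~\cite{Shramov3} and~\cite{Vikulova} exist in every prime degree.

\begin{Prop}\label{prop:exceptional}
Let $V$ be a Severi--Brauer variety over a field $\F$ of characteristic zero which corresponds to a cyclic division algebra of degree $p$. Let $\zeta_p$ be a primitive $p$-th root of unity. Then
\begin{enumerate}
\item\label{exc:2} $\Bir(V)\supset(\Zp)^2$ if $p=3$ or $[\F(\zeta_p):\F]<p-1$;
\item\label{exc:3} $\Bir(V)\supset(\Zp)^3$ if $\zeta_p\in\F$.
\end{enumerate}
\end{Prop}

\begin{Remark}
The group $(\Zp)^3$ is not standard. The cyclicity assumption always holds over number fields, for $p=3$ by Wedderburn's theorem, and for $p=5$ by~\cite[Theorem~A]{BVdB}.
\end{Remark}

Theorem~\ref{th:main} is less precise than Theorem~\ref{th:surfaces} in one respect. The constant $C(p)$ comes from the boundedness of Fano varieties and is not explicit, and we do not determine all the exceptional groups; see Remark~\ref{remark:open}.

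Here is an outline of the proof of Theorem~\ref{th:main}\ref{main:large}. A rationally connected variety of dimension less than $p-1$ has a closed point of degree prime to $p$. Hence $V$ has no fibrations into rationally connected varieties, and we use this fact twice. First, it forces the equivariant minimal model program to end with a Fano variety. As in~\cite{PS}, boundedness of Fano varieties then shows that a large group $G$ normalizes a non-trivial connected algebraic group. Second, it forces every such algebraic group to have a dense orbit, so that $G$ acts on a torsor under a torus. Finally, we identify the torus and the torsor by means of the Brauer and Picard groups. Assertions~\ref{main:primes} and~\ref{main:split} come from the holomorphic Lefschetz formula.

The paper is organized as follows.
Section~\ref{sec:preliminaries} contains auxiliary results on closed points and Fano varieties.
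In Section~\ref{sec:orders} we restrict the orders of birational automorphisms.
Section~\ref{sec:groups} deals with actions of algebraic groups, and Section~\ref{sec:SB} with torsors birational to Severi--Brauer varieties.
In Section~\ref{sec:norm} we prove Proposition~\ref{prop:exceptional}.
In Section~\ref{sec:proof} we prove Theorems~\ref{th:main} and~\ref{th:general} and discuss the field $\QQ$.

\textbf{Notation.} Throughout, $p$ is an odd prime, $\F$ is a field of characteristic zero, $\Fb$ is its algebraic closure, and $\zeta_N\in\Fb$ is a primitive $N$-th root of unity. The extension of scalars of a variety $X$ to a field $\LL$ is written as $X_{\LL}$. ``Rationally connected'' means geometrically integral and geometrically rationally connected. The \textit{index} $\ind(X)$ is the greatest common divisor of the degrees of closed points of $X$.

\section{Preliminaries}\label{sec:preliminaries}

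This section contains the geometric input of the proof. For brevity we name the class of varieties from Theorem~\ref{th:general}.

\begin{definition}
A variety $Y$ over $\F$ is \textit{$p$-pointless} if it is smooth, projective, rationally connected, has dimension $p-1$, and $p$ divides $\ind(Y)$.
\end{definition}

A non-trivial Severi--Brauer variety of degree $p$ corresponds to a division algebra of degree $p$, so it is $p$-pointless (see~\cite[\S4.5 and Chapter 5]{GS}). By the Lang--Nishimura lemma, a smooth projective variety birational to a $p$-pointless one is $p$-pointless.

We will use the fact that the components of the Todd class in degrees at most $p-2$ are polynomials in Chern classes whose coefficients have denominators prime to $p$. Indeed, the same is true for the terms of degree at most $p-2$ of the series $(1-e^{-x})/x$, and hence of its inverse. The next lemma is well known.

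\begin{Lemma}[{cf.~\cite{ELW}}]\label{lemma:index}
Let $Z$ be a smooth projective rationally connected variety of dimension at most $p-2$ over a field of characteristic zero. Then $\ind(Z)$ is prime to~$p$.
\end{Lemma}

\begin{proof}
We have $\chi(\mathcal{O}_Z)=1$. By the Hirzebruch--Riemann--Roch formula, this number is a $\ZZ_{(p)}$-linear combination of Chern numbers of $Z$. Each of them is the degree of a zero-cycle on $Z$, and so is divisible by $\ind(Z)$.
\end{proof}

\begin{Lemma}\label{lemma:solid}
Let $Y$ be a $p$-pointless variety. Then there is no dominant rational map $f\colon Y\dashrightarrow Z$ with $0<\dim Z<p-1$ whose generic fiber is birational to a rationally connected variety.
\end{Lemma}

\begin{proof}
Suppose that $f$ exists. Changing the birational models, we may assume that $Z$ is smooth and projective and $f$ is a morphism. Both $Z$ and the generic fiber of $f$ satisfy the assumptions of Lemma~\ref{lemma:index}, the latter over the field $\F(Z)$. So $Z$ has a closed point $z$ of degree $d$ prime to $p$, and the generic fiber has a closed point of degree $e$ prime to $p$. Let $B\subset Y$ be the closure of the latter point. Then $f_*[B]=e[Z]$, and by the projection formula the zero-cycle class $[B]\cdot f^*[z]$ on $Y$ has degree $de$. This is impossible, since $p$ divides $\ind(Y)$.
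\end{proof}

The automorphism group of a Fano variety is a linear algebraic group. We need the following standard consequence of Birkar's theorem.

\begin{Lemma}\label{lemma:components}
For every $n$ there is an integer $c(n)$ such that, for each $n$-dimensional Fano variety $X$ with terminal singularities over an algebraically closed field of characteristic zero, the group $\Aut(X)$ has at most $c(n)$ connected components.
\end{Lemma}

\begin{proof}
Since $X$ is defined over a finitely generated field, it is enough to work over $\mathbb{C}$. By~\cite[Theorem 1.1]{Birkar}, the varieties in question form a bounded family. Thus there is an integer $k$ depending only on $n$ such that $-kK_X$ is very ample and the embeddings $X\subset\PP^N$ given by $|-kK_X|$ have finitely many possible values of $N$ and Hilbert polynomials. The group $\Aut(X)$ is the stabilizer in $\mathrm{PGL}_{N+1}$ of the corresponding point of the Hilbert scheme. These stabilizers are the fibers of a morphism between schemes of finite type, so the numbers of their connected components are bounded.
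\end{proof}

\begin{Cor}\label{cor:model}
Let $Y$ be a $p$-pointless variety, and let $G\subset\Bir(Y)$ be a finite subgroup with $|G|>c(p-1)$. Then there is a smooth projective birational model $Y'$ of $Y$ on which $G$ acts biregularly and normalizes a non-trivial connected linear algebraic group $H$ over $\F$ acting faithfully on $Y'$.
\end{Cor}

\begin{proof}
Regularize the action of $G$ and run the $G$-equivariant minimal model program over $\F$ (see~\cite{BCHM} and~\cite{Prokhorov}). As $Y$ is rationally connected, it ends with a $G$-Mori fiber space $X\to Z$. The generic fiber is a Fano variety of positive dimension with terminal singularities, so it is rationally connected by~\cite{Zhang}. By Lemma~\ref{lemma:solid}, the base $Z$ is a point, that is, $X$ is a Fano variety.

Let $H$ be the identity component of the automorphism group scheme of $X$. It is non-trivial by Lemma~\ref{lemma:components}. The action of the whole automorphism group scheme lifts to the functorial resolution of singularities $Y'$ of $X$, see~\cite[Proposition~3.9.1 and Theorem~3.36]{Kollar}.
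\end{proof}

\section{Birational automorphisms of finite order}\label{sec:orders}

In this section we compare the denominators in the Lefschetz formula with the index. Divisibility arguments of this kind are classical in fixed point theory; for their algebraic versions and applications to Cremona groups see~\cite{Haution1} and~\cite{Haution2}.

\begin{Lemma}\label{lemma:Lefschetz}
Let $Y$ be a $p$-pointless variety over $\F$, and let $g\in\Bir(Y)$ be an element of finite order $N>1$. If $\zeta_N\in\F$, then $N=p$.
\end{Lemma}

\begin{proof}
Passing to another smooth projective model, we may assume that $g$ is biregular. The fixed locus $Y^g$ is smooth. Let $Z$ be one of its connected components over $\F$, and let $c\geqslant1$ be its codimension. Since $\zeta_N\in\F$, the conormal bundle of $Z$ splits over $\F$ into eigenbundles of $g$. Let $x_1,\ldots,x_c$ be the Chern roots of these eigenbundles, and let $\lambda_1,\ldots,\lambda_c\neq1$ be the corresponding eigenvalues. We have $H^i(Y,\mathcal{O}_Y)=0$ for $i>0$, so the holomorphic Lefschetz formula (see~\cite[\S4]{AS}) reads
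\begin{equation}\label{eq:Lefschetz}
1=\sum_Z\tau(Z),\qquad \tau(Z)=\deg\Bigl(\mathrm{td}(Z)\prod_{j=1}^c\frac{1}{1-\lambda_je^{x_j}}\Bigr).
\end{equation}
Here $\deg$ is the degree over $\F$ of the zero-dimensional part, so that $\tau(Z)$ is the sum of the contributions of the geometric components of $Z$.

Suppose that $N\neq p$. Let $v$ be a valuation on $\QQ(\zeta_N)$ with $v(p)=1$. For a root of unity $\lambda\neq1$ one has
$$
0\leqslant v(1-\lambda)\leqslant\frac{1}{p-1},
$$
and the second inequality is strict unless $\lambda$ has order $p$. A finite group acts faithfully on the tangent space at a fixed point. Since $g^p\neq1$, for each $Z$ at least one of the $\lambda_j$ does not have order $p$.

Now expand
$$
\prod_{j=1}^c\frac{1}{1-\lambda_je^{x_j}}=\sum_{k_1,\ldots,k_c\geqslant0}\;\prod_{j=1}^c\frac{\lambda_j^{k_j}}{(1-\lambda_j)^{k_j+1}}\,(e^{x_j}-1)^{k_j}.
$$
Only the terms with $\sum k_j\leqslant\dim Z$ contribute to $\tau(Z)$. For them we have $\sum(k_j+1)\leqslant p-1$, and therefore
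$$
v\Bigl(\prod_{j=1}^c\frac{\lambda_j^{k_j}}{(1-\lambda_j)^{k_j+1}}\Bigr)>-1.
$$
As $\dim Z\leqslant p-2$, the Todd class and the exponentials bring in only denominators prime to $p$. The whole expression is symmetric in the Chern roots of each eigenbundle. Hence $\tau(Z)$ is a linear combination, with coefficients of valuation greater than $-1$, of degrees of monomials in the Chern classes of $T_Z$ and of the eigenbundles. These are degrees of zero-cycles on $Y$, so they are divisible by $p$. Thus $v(\tau(Z))>0$ for every $Z$, which contradicts~\eqref{eq:Lefschetz}.
\end{proof}

\begin{Cor}\label{cor:orders}
Let $Y$ be a $p$-pointless variety over $\F$. If $\Bir(Y)$ contains an element of finite order $N\notin\{1,p\}$, then $\ind(Y_{\F(\zeta_N)})$ is prime to $p$. If in addition $N$ is a prime, then $N\equiv1\pmod p$. In particular, finite subgroups of $\Bir(Y)$ have odd order.
\end{Cor}

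\begin{proof}
The first assertion is Lemma~\ref{lemma:Lefschetz} applied over $\F(\zeta_N)$. Since $\ind(Y)$ divides $[\F(\zeta_N):\F]\cdot\ind(Y_{\F(\zeta_N)})$, it follows that $p$ divides $[\F(\zeta_N):\F]$. For a prime $N$ this degree divides $N-1$.
\end{proof}

\section{Algebraic groups acting on $p$-pointless varieties}\label{sec:groups}

Our next task is to describe the group $H$ from Corollary~\ref{cor:model} and the finite groups that normalize it.

\begin{Prop}\label{prop:connected}
Let $H$ be a non-trivial connected linear algebraic group over $\F$ acting faithfully on a $p$-pointless variety $Y$. Then either $H$ is a torus of dimension $p-1$, or $Y$ is a Severi--Brauer variety.
\end{Prop}

\begin{proof}
Let $H'\subset H$ be a non-trivial connected subgroup defined over $\F$. The geometric generic fiber of the Rosenlicht quotient of $Y$ by $H'$ is an orbit of positive dimension, and it is unirational. By Lemma~\ref{lemma:solid} the quotient is a point, so $H'$ has a dense orbit. As $\dim Y\geqslant2$, we see that $H$ does not contain the additive group, and hence $H$ is reductive. A faithful action of a torus is generically free, so every non-trivial subtorus of $H$ defined over $\F$ has dimension $p-1$. In particular, $H$ has rank $p-1$. If the radical of $H$ is non-trivial, then it is a central maximal torus, and $H$ is a torus.

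It remains to consider the case when $H$ is semisimple. Let us work over $\Fb$ and show that the action is transitive. Otherwise, blowing up a closed orbit, we get a smooth variety $\widetilde{Y}$ with a faithful action of $H$ and a smooth invariant prime divisor $D$. The dimension of $D$ is less than the rank of $H$, so a non-trivial subtorus acts trivially on $D$. Therefore, the identity component $K$ of the kernel of the action of $H$ on $D$ is a non-trivial semisimple group. Take a point $y\in D$. The group $K$ acts trivially on $T_y(D)$, and also on the line $T_y(\widetilde{Y})/T_y(D)$, because it has no non-trivial characters. By complete reducibility it acts trivially on $T_y(\widetilde{Y})$. This is impossible, since a reductive group of automorphisms acts faithfully on the tangent space at a fixed point.

Thus $Y_{\Fb}\simeq\prod H_i/P_i$, where the $H_i$ are the simple factors of $H_{\Fb}$ and the $P_i\subset H_i$ are proper parabolic subgroups. Let $r_i$ be the rank of $H_i$. Recall that $\dim H_i/P_i\geqslant r_i$, with equality only if $H_i/P_i\simeq\PP^{r_i}$. Indeed, for the maximal parabolic subgroup attached to a simple root $\alpha$, this dimension is the number of positive roots involving $\alpha$. Among them are the $r_i$ sums of simple roots along the paths in the Dynkin diagram starting at $\alpha$. The highest root is such a sum only if the diagram has type $\mathrm{A}$ and $\alpha$ is its end.

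Since $\sum r_i=p-1=\dim Y$, we obtain $Y_{\Fb}\simeq\prod\PP^{r_i}$. The top Chern class of $T_Y$ is a zero-cycle of degree $\prod(r_i+1)$ defined over $\F$. So $p$ divides some $r_i+1$, which means that $Y_{\Fb}\simeq\PP^{p-1}$.
\end{proof}

Let $T$ be a torus of dimension $p-1$ acting faithfully on a $p$-pointless variety $Y$. We fix the following notation. Let $U\subset Y$ be the dense orbit; it is a $T$-torsor. Let $M\simeq\ZZ^{p-1}$ be the character lattice of $T_{\Fb}$, and let $W\subset\mathrm{GL}(M)$ be the image of $\Gal(\Fb/\F)$. Let $\LL$ be the splitting field of $T$, so that $\Gal(\LL/\F)=W$.

By Hilbert's Theorem 90 we have $U(\LL)\neq\varnothing$. Hence $p$ divides $|W|$, and we can choose an element $\sigma\in W$ of order $p$. Its characteristic polynomial has degree $p-1$, so it equals
$$
\Phi_p(t)=1+t+\ldots+t^{p-1}.
$$
Thus $R=\ZZ[\sigma]\subset\mathrm{End}(M)$ is isomorphic to the Dedekind domain $\ZZ[\zeta_p]$, and $M$ is a projective $R$-module of rank one. In particular, $\mathrm{End}_R(M)=R$, and so
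\begin{equation}\label{eq:centralizer}
\text{every element of finite order in $\mathrm{GL}(M)$ commuting with $\sigma$ equals $\pm\sigma^i$.}
\end{equation}
If an automorphism $g$ of $U$ normalizes $T$, we call the induced automorphism of $T$, or of $M$, the \textit{linear part} of $g$. It commutes with $W$, and it is trivial if and only if $g\in T(\F)$.

The first half of the next lemma is close to the study of torsion in tori in~\cite[\S2]{SV}.

\begin{Lemma}\label{lemma:torus}
Let $G\subset\Aut(Y)$ be a finite group normalizing $T$. Then
\begin{enumerate}
\item\label{torus:standard} the linear parts of the elements of $G$ lie in $\langle\sigma\rangle$, and $G$ is standard;
\item\label{torus:Galois} if $|G|>p^2$, then $W$ is either $\langle\sigma\rangle$ or $\langle\sigma,-1\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The order of $G$ is odd by Corollary~\ref{cor:orders}, so the claim on linear parts follows from~\eqref{eq:centralizer}. Thus $G_0=G\cap T(\F)$ has index $1$ or $p$ in $G$.

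Restriction of characters gives a surjection of Galois modules
$$
M\to\widehat{G}_0=\Hom(G_0,\Fb^*).
$$
All elements of $G_0$ are defined over $\F$. So the Galois group acts on $\widehat{G}_0$ through its action on roots of unity, that is, by multiplication by integers. Suppose that $\sigma$ acts as an integer $\gamma$. A finite quotient of a projective $R$-module of rank one is a cyclic $R$-module. Since $R=\ZZ[\sigma]$, it follows that $\widehat{G}_0$ is a cyclic group, whose order divides $\Phi_p(\gamma)$. The number $\Phi_p(\gamma)$ is not divisible by $p^2$, and $\gamma$ has order $p$ modulo each of its prime divisors other than $p$. Hence $G_0$ is cyclic of order $m$ or $pm$, where $\gamma$ has order $p$ modulo every prime divisor of $m$.

If $G\neq G_0$, take $g\in G$ with linear part $\sigma$. By duality, it acts on $G_0$ as multiplication by $\gamma$. After an identification of $U_{\Fb}$ with $T_{\Fb}$ it has the form $g(x)=t\cdot\sigma(x)$ for some $t\in T(\Fb)$, where $\sigma$ now denotes the automorphism of $T$ given by the linear part. The relation $\Phi_p(\sigma)=0$ gives $g^p=1$. So $G\simeq G_0\rtimes\Zp$, where the action on the $p$-part of $G_0$ is necessarily trivial. In both cases $G$ is standard, which proves~\ref{torus:standard}.

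Assume that $|G|>p^2$. Then $m>1$. Let $\ell$ be a prime divisor of $m$. We have $\ell>p$, so $\mathrm{GL}_{p-1}(\ZZ)$ has no elements of order $\ell$, and $\ell$ does not divide $|W|$. The commutator subgroup $W'\subset W$ acts trivially on the quotient $\ZZ/\ell\ZZ$ of $\widehat{G}_0$. Choose $\mu\in M$ with non-zero image in this quotient. Then the image of $\sum_{w\in W'}w(\mu)$ is non-zero as well, so $M^{W'}\neq0$. The sublattice $M^{W'}$ is $\sigma$-invariant, and therefore has rank $p-1$. This means that $W'$ is trivial. Now~\ref{torus:Galois} follows from~\eqref{eq:centralizer}.
\end{proof}

\section{Severi--Brauer varieties}\label{sec:SB}

In this section $V$ is a non-trivial Severi--Brauer variety of degree $p$ over $\F$, and $A$ is the corresponding division algebra. Recall that $\Aut(V)\simeq A^*/\F^*$ (see~\cite[Lemma~4.1]{SV}). A maximal subfield $\LL\subset A$ defines a torus
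$$
T_{\LL/\F}=(\mathrm{R}_{\LL/\F}\Gm)/\Gm
$$
of dimension $p-1$ acting faithfully on $V$, where $\mathrm{R}_{\LL/\F}$ is the Weil restriction. We will use Amitsur's theorem.

\begin{Th}[{\cite{Amitsur}, see~\cite[Theorem 5.4.1]{GS}}]\label{th:Amitsur}
The kernel of the map $\Br(\F)\to\Br(\F(V))$ is the group of order $p$ generated by the class of $A$.
\end{Th}

Let $Y$ be a smooth projective variety birational to $V$, and let $T$ be a torus of dimension $p-1$ acting faithfully on $Y$. We keep the notation $U$, $M$, $W$, $\LL$, $\sigma$ and $R$ of Section~\ref{sec:groups}. The second half of the following proof is the argument of Swan~\cite{Swan} for Noether's problem.

\begin{Lemma}\label{lemma:lattice}
Assume that $W\subset\langle\sigma,-1\rangle$. Then $W=\langle\sigma\rangle$ and $T\simeq T_{\LL/\F}$.
\end{Lemma}

\begin{proof}
Consider the exact sequence of Galois modules
$$
1\to\Fb^*\to\Fb[U]^*\to M\to0.
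$$
Since $\Pic(U_{\Fb})=0$, the Hochschild--Serre spectral sequence embeds $H^2(\F,\Fb[U]^*)$ into $\Br(U)\subset\Br(\F(V))$. So the kernel of $\Br(\F)\to\Br(\F(V))$ is a quotient of $H^1(\F,M)=H^1(W,M)$. If $W$ contained the central element $-1$, this group would be annihilated by $2$, contrary to Theorem~\ref{th:Amitsur}. Thus $W=\langle\sigma\rangle$.

The character lattice of $T_{\LL/\F}$ is the augmentation ideal of $\ZZ[W]$, which is a free $R$-module of rank one. So we have to show that $M$ is free. The variety $Y_{\Fb}$ is a smooth projective toric variety, and the Galois group acts on its fan through $W$. Hence there is an exact sequence of $W$-modules
$$
0\to M\to D\to Q\to0,
$$
where $D$ is the permutation module generated by the toric divisors and $Q=\Pic(Y_{\Fb})$. As $Y$ is birational to $V$ and $\Pic(V_{\Fb})=\ZZ$, by~\cite[Proposition 2.A.1]{CTS} there are permutation Galois modules $P_1$ and $P_2$ such that $Q\oplus P_1\simeq P_2$. Taking the invariants of $\Gal(\Fb/\LL)$, we may assume that $P_1$ and $P_2$ are permutation $W$-modules.

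For a $W$-lattice $P$, denote by $P^0$ the kernel of $\Phi_p(\sigma)$ on $P$. This is a torsion-free, and hence projective, $R$-module. A permutation module $P$ is a sum of copies of $\ZZ$ and $\ZZ[W]$, so in this case $P^0$ is free and equals $(\sigma-1)P$. The latter equality passes to direct summands, so $Q^0=(\sigma-1)Q$. Therefore the map $D^0\to Q^0$ is surjective, and $D^0\simeq M\oplus Q^0$. We get
$$
M\oplus P_2^0\simeq M\oplus Q^0\oplus P_1^0\simeq D^0\oplus P_1^0.
$$
Taking the top exterior powers over $R$, we conclude that $M\simeq R$.
\end{proof}

To return from $Y$ to $V$ we use a monomial map given by a cyclotomic unit. Such maps go back to Amitsur's construction of birational maps between Severi--Brauer varieties of cyclic algebras~\cite{Amitsur}.

\begin{Prop}\label{prop:linearization}
Let $G\subset\Aut(Y)$ be a finite group normalizing $T$, and suppose that $|G|>p^2$. Then there is a birational map $\phi\colon Y\dashrightarrow V$ such that $\phi G\phi^{-1}\subset\Aut(V)$.
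\end{Prop}

\begin{proof}
By Lemmas~\ref{lemma:torus} and~\ref{lemma:lattice}, the extension $\F\subset\LL$ is cyclic of degree $p$, and we can identify $T$ with $T_{\LL/\F}$. Since $U(\LL)\neq\varnothing$, the Lang--Nishimura lemma gives $V(\LL)\neq\varnothing$. So $\LL$ splits $A$, and hence embeds into $A$ as a maximal subfield. In this way $T$ acts on $V$. Let $U'\subset V$ be the dense orbit.

The exact sequence
\begin{equation}\label{eq:tori}
1\to\Gm\to\mathrm{R}_{\LL/\F}\Gm\to T\to1
\end{equation}
gives embeddings $H^1(\mathbf{E},T)\hookrightarrow\Br(\mathbf{E})$ for all fields $\mathbf{E}\supset\F$, compatible with field extensions. The torsors $U$ and $U'$ have no $\F$-points, while both have points over $\F(V)$. By Theorem~\ref{th:Amitsur}, their classes are non-zero elements of the same group of order $p$. Thus
$$
[U']=r[U]\in H^1(\F,T)
$$
for some $1\leqslant r\leqslant p-1$.

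A generator of $\Gal(\LL/\F)$, viewed as an automorphism of the $\F$-algebra $\LL$, defines an automorphism of~\eqref{eq:tori} which is the identity on $\Gm$. Let $\rho$ be the resulting automorphism of $T$. It acts trivially on $H^1(\F,T)\subset\Br(\F)$. It has order $p$, so as an element of $\mathrm{End}(T)=R$ it generates the group $\langle\sigma\rangle$. The element
$$
u=1+\rho+\ldots+\rho^{r-1}=\frac{\rho^r-1}{\rho-1}
$$
is a unit of $R$, that is, an automorphism of $T$, and it acts on $H^1(\F,T)$ as multiplication by $r$. Hence there is an isomorphism $\phi\colon U\to U'$ over $\F$ such that
$$
\phi(t\cdot x)=u(t)\cdot\phi(x).
$$

Let $g\in G$. By Lemma~\ref{lemma:torus}\ref{torus:standard}, its linear part is $\rho^i$ for some $i$. The automorphism $\phi g\phi^{-1}$ of $U'$ normalizes $T$ and has the same linear part, because $R$ is commutative. By the Skolem--Noether theorem, the chosen generator of $\Gal(\LL/\F)$ is the conjugation by an element of $A^*$. This element gives $y\in\Aut(V)$ which normalizes $T$ and has linear part $\rho$. Then $\phi g\phi^{-1}y^{-i}$ has trivial linear part, so it lies in $T(\F)\subset\Aut(V)$. Therefore $\phi g\phi^{-1}\in\Aut(V)$.
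\end{proof}

\section{Norm hypersurfaces}\label{sec:norm}

Here we prove Proposition~\ref{prop:exceptional}. The cubic surfaces used in~\cite{Shramov3} and~\cite{Vikulova} are replaced by certain hypersurfaces of degree $p$ in $\PP^p$. The idea, as in rational interpolation, is to write a general element of a field as a fraction whose numerator and denominator lie in prescribed subspaces.

Let $\F\subset\LL$ be a cyclic extension of degree $p$, let $\rho$ be a generator of its Galois group, and let $\Nm\colon\LL\to\F$ be the norm. For $c\in\F^*$, denote by $U_c\subset\mathrm{R}_{\LL/\F}\Gm$ the variety given by $\Nm(z)=c$.

\begin{Lemma}\label{lemma:hypersurface}
Let $E_1,E_2\subset\LL$ be $\rho$-invariant $\F$-subspaces of dimensions $d_1,d_2\geqslant2$ with $d_1+d_2=p+1$. Let $X\subset\PP(E_1\oplus E_2)\simeq\PP^p$ be the hypersurface
$$
\Nm(f)=c\Nm(h),\qquad f\in E_1,\quad h\in E_2.
$$
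Then $X$ is geometrically irreducible, and the map $\pi\colon X\dashrightarrow U_c$ sending $(f:h)$ to $f/h$ is birational.
\end{Lemma}

\begin{proof}
We may work over $\Fb$. Then $\LL$ becomes the algebra $\Fb^p$, the norm is the product of the coordinates, and $\rho$ is their cyclic shift. Each $E_k$ is spanned by $d_k$ of the eigenvectors $(\zeta_p^{ij})_{j\in\Zp}$ of $\rho$. By Chebotarev's theorem (see~\cite[Lemma 1.3]{Tao}), all square submatrices of the matrix $(\zeta_p^{ij})$ are invertible. So any $d_k$ of the $p$ coordinates are linearly independent on $E_k$.

In particular, the restriction of $\Nm$ to $E_k$ is a product of $p$ pairwise non-proportional linear forms. Hence $c\Nm(h)/\Nm(f)$ is not a $p$-th power in the function field of $E_1\times E_2$, and the variety
$$
\{(t,f,h)\mid t^p\Nm(f)=c\Nm(h)\neq0\}
$$
is irreducible. The map $(t,f,h)\mapsto(tf:h)$ sends it onto the open subset $X^\circ\subset X$ where $\Nm(h)\neq0$. The complement $X\setminus X^\circ$ has codimension two in $\PP^p$, so $X$ is irreducible.

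For an invertible element $z\in\Fb^p$ put
$$
E_z=\{h\in E_2\mid zh\in E_1\}.
$$
This space is non-zero, because $d_1+d_2>p$. Call $z$ special if $E_z$ contains a non-zero vector $h$ with a vanishing coordinate. Let us estimate the dimension of the set of special elements. Fix the set $J$ of vanishing coordinates of $h$, and put $j=|J|\geqslant1$. The vector $f=zh$ has the same vanishing coordinates. Since $f$ and $h$ are non-zero, we have $j<d_1,d_2$, and the pairs $(f,h)$ lie in a vector space of dimension $p+1-2j$. The coordinates $z_i=f_i/h_i$ with $i\notin J$ do not change when the pair is rescaled, so they depend on at most $p-2j$ parameters. Adding the $j$ remaining coordinates of $z$, we get at most $p-j<p$ parameters.

Thus the special elements lie in a proper closed cone in $\Fb^p$. This cone does not contain $U_c$, since every invertible element is proportional to a point of $U_c$. So a general point $z\in U_c$ is not special. For such $z$ we have $\dim E_z=1$, because a two-dimensional subspace always contains a non-zero vector with a vanishing coordinate. Hence $z$ has exactly one preimage in $X^\circ$, namely $(zh:h)$, where $h$ spans $E_z$. In characteristic zero this implies that $\pi$ is birational.
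\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exceptional}]
By assumption, the algebra of $V$ contains a cyclic extension $\LL$ of $\F$ of degree $p$. The dense orbit of $T_{\LL/\F}$ on $V$ is a torsor. The map $x\mapsto\rho(x)/x$ identifies $T_{\LL/\F}$ with the norm one torus $U_1$, and by Hilbert's Theorem 90 every torsor under $U_1$ is isomorphic to some $U_c$. So $V$ is birational to $U_c$ for some $c\in\F^*$.

Put $d=[\F(\zeta_p):\F]$. By the normal basis theorem, $\LL$ is a direct sum of $\rho$-invariant subspaces, one of dimension $1$ and $(p-1)/d$ of dimension $d$. If $d<p-1$, we choose invariant subspaces $E_1$ and $E_2$ of dimensions $d+1$ and $p-d$. If $p=3$, we take the kernel of the trace for both $E_1$ and $E_2$. In either case $V$ is birational to the hypersurface $X$ of Lemma~\ref{lemma:hypersurface}. It is preserved by the commuting transformations
$$
\alpha(f:h)=(\rho(f):h),\qquad \beta(f:h)=(f:\rho(h)),\qquad \delta(f:h)=(\zeta_pf:h),
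$$
whose $p$-th powers are trivial. The first two are defined over $\F$, and so is the third if $\zeta_p\in\F$.

Suppose that $\alpha^i\beta^j\delta^k$ acts trivially on $X$. Since $X$ is irreducible and is not a hyperplane, this transformation is given by a scalar on $E_1\oplus E_2$. But $\rho$ has at least two distinct $p$-th roots of unity as eigenvalues on each of $E_1$ and $E_2$. So $i$ and $j$ are divisible by $p$, and then so is $k$. This gives both~\ref{exc:2} and~\ref{exc:3}.
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:general}}\label{sec:proof}

We can now put the pieces together. With $c(n)$ as in Lemma~\ref{lemma:components}, set
$$
C(p)=\max\{c(p-1),\,p^2\}.
$$

\begin{Lemma}\label{lemma:reduction}
Let $Y$ be a $p$-pointless variety, and let $G\subset\Bir(Y)$ be a finite subgroup with $|G|>C(p)$. Then there is a smooth projective birational model $Y'$ of $Y$ on which $G$ acts biregularly and normalizes a faithfully acting torus of dimension $p-1$.
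\end{Lemma}

\begin{proof}
Take $Y'$ and $H$ as in Corollary~\ref{cor:model}. By Proposition~\ref{prop:connected}, either $H$ is the required torus, or $Y'$ is a Severi--Brauer variety. In the second case $G\subset B^*/\F^*$, where $B$ is a division algebra of degree $p$, and $G$ is standard by Theorem~\ref{th:aut}. As $|G|>p^2$, the intersection of $G$ with $\ZZ/m\ZZ$ is a non-trivial cyclic normal subgroup of $G$. Lift its generator to $x\in B^*\setminus\F^*$. Then $\F[x]$ is a maximal subfield of $B$ preserved by the conjugation action of $G$. So $G$ normalizes the torus $T_{\F[x]/\F}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
For~\ref{gen:large}, pass to the model given by Lemma~\ref{lemma:reduction}. The dense orbit of the torus is a torsor, and $G$ is standard by Lemma~\ref{lemma:torus}\ref{torus:standard}. Assertion~\ref{gen:primes} is contained in Corollary~\ref{cor:orders}.
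\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume that $|G|>C(p)$. Let $\psi\colon V\dashrightarrow Y'$ be the birational map to the model given by Lemma~\ref{lemma:reduction}. Proposition~\ref{prop:linearization}, applied to $\psi G\psi^{-1}\subset\Aut(Y')$, provides a birational map $\phi\colon Y'\dashrightarrow V$ such that $\phi\psi\in\Bir(V)$ conjugates $G$ into $\Aut(V)$. This proves~\ref{main:large}.

Assertion~\ref{main:primes} follows from Corollary~\ref{cor:orders}. So does~\ref{main:split}, because a Severi--Brauer variety of degree $p$ whose index is prime to $p$ is trivial.
\end{proof}

Let us see what this gives over the field considered in~\cite{Vikulova}.

\begin{Cor}\label{cor:Q}
Let $V$ be a non-trivial Severi--Brauer variety of degree $p$ over $\QQ$, and let $G\subset\Bir(V)$ be a finite subgroup. Then $|G|\leqslant C(p)$. If $V(\QQ_q)=\varnothing$ for some prime $q$ congruent to $1$ modulo $C(p)!$, then all non-trivial elements of $G$ have order $p$.
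\end{Cor}

\begin{proof}
By~\cite[Theorem 1.3]{SerovaVikulova}, finite subgroups of $\Aut(V)$ have order at most $p$. So the bound follows from Theorem~\ref{th:main}\ref{main:large}. If $N$ is the order of an element of $G$, then $N$ divides $q-1$, and hence $\QQ(\zeta_N)$ embeds into $\QQ_q$. Thus $V$ stays non-trivial over $\QQ(\zeta_N)$, and $N\in\{1,p\}$ by Theorem~\ref{th:main}\ref{main:split}.
\end{proof}

\begin{Remark}\label{remark:open}
For $p\geqslant5$ our method does not classify the groups that act only on Fano models with finite automorphism group. We do not know whether Theorem~\ref{th:surfaces} holds verbatim, that is, whether every finite subgroup of $\Bir(V)$ which is not conjugate to a subgroup of $\Aut(V)$ embeds into $(\Zp)^3$. Nor do we know whether $\Bir(V)$ can contain $(\Zp)^2$ when $\F=\QQ$ and $p\geqslant5$. The construction of Section~\ref{sec:norm} does not apply in this case, since the invariant subspaces of $\LL$ then have dimensions $0$, $1$, $p-1$ and $p$.
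\end{Remark}

\end{document}
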